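# Short proofs of presentation invariance and the parity theorem for topological computational paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramos, de Queiroz, de Oliveira and de Veras put two topologies on a groupoid presented by paths in a space. They prove that the trace-sensitive topology is invariant under continuous changes of presentation, and that over a point the observable topology is determined by word-length parity. We give short, self-contained proofs of both theorems at full strength. Invariance holds because a convergent net of words is a product of convergent nets of letters, so continuity of a functor can be tested on letters. The parity theorem follows by identifying all letters with one another and reading off a one-generator presentation. Both arguments also prove more general statements.

## 1. Known results and what is new

The two title results of [1] are presentation invariance (Theorem 4.2, with Corollary 4.3) and the classification of observable quotients over a point (Theorem 4.4). They are restated below as Theorems A and B. Both are due to the authors of [1], whose proofs are the only earlier ones I know.

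**Invariance.** The proof in [1] shows that substitution is continuous on the whole word space, by separating input and output lengths. It lifts this map to coherent representatives, using a realization lemma proved by closed pasting, continuity of evaluation and the exponential law. It then descends to three kinds of quotient.

Our proof constructs no continuous map between the representative spaces of the two presentations. It checks one condition on letters, and this gives continuity on all three kinds of quotient at once. The lengths of the substituted words need no separate treatment, and the geometric input is one identity between subbasic open sets. The condition on letters is strictly weaker than the hypothesis of [1]: in Section 5.1 it holds although no continuous substitution exists.

**Parity.** The proof in [1] pads words to a common length. It treats the two parity cases separately, first for the group and then for its powers. Continuity of multiplication comes from the general theory in [1, Lemma 2.3, Theorems 3.1 and 5.2].

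Our proof is one computation covering both cases and all powers. It needs neither padding nor that general theory.

**Further results.** Section 5 shows that the observable topology is the trace-sensitive construction for a coarser topology on letters. This gives an invariance criterion for observable quotients and extends the parity classification beyond one-point spaces.

**Credit.** The algebraic step in Theorem A is the classical argument on generators and relations going back to Tietze [6], and is the same as in [1]. Describing a quotient by images of convergent nets or filters is standard in the theory of convergence spaces; see Kent [5]. Related uses appear in Frič and Zanolin [4] for free groups and in Dossena [3] for fundamental groups. Topologized word categories, and the rescaling of compact-open subbasic sets used in Lemma 2, appear in Brazas [2, §§3.2 and 4.1]. No result of these papers is assumed below.

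## 2. Definitions and statements

We use the definitions of [1]. No separation axioms are assumed.

Let $X$ be a space and $I=[0,1]$. The compact-open topology on $X^I$ has subbasic sets
$$\langle K,U\rangle=\{\gamma:\gamma(K)\subseteq U\},\qquad K\subseteq I\text{ compact},\quad U\subseteq X\text{ open}.$$

**Words.** Let $E$ be a space with a continuous map $\rho:E\to X^I$. The space of *letters* is $A=E\sqcup E^{-1}$, and $\rho(e^{-1})$ is the reverse of $\rho(e)$. Path reversal is continuous, since it exchanges $\langle K,U\rangle$ and $\langle 1-K,U\rangle$. So $\rho$ is continuous on $A$. A letter $a$ has source $s(a)=\rho(a)(0)$ and target $t(a)=\rho(a)(1)$.

Let $W_0=X$ be the space of empty words $1_x$. For $n\ge1$, let $W_n\subseteq A^n$ be the subspace of composable words. Put $W=\coprod_{n\ge0}W_n$, and write $\ell$ for length.

The *realization* $|1_x|$ is the constant path at $x$. For $w=a_1\cdots a_n$, the path $|w|$ is defined by
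$$|w|\circ\theta_i=\rho(a_i),\qquad \theta_i:I\to I,\quad \theta_i(r)=\frac{i-1+r}{n}\qquad(1\le i\le n).$$

**Presentations.** A presentation consists of these data and a set $R$ of *named rules*, which are pairs of words with the same endpoints. In [1] the two sides of a rule must have homotopic realizations. We will not need this.

A *congruence* is an equivalence relation on words that preserves endpoints and is compatible with concatenation and reversal. *Scoped equality* $\simeq$ is the least congruence containing $R$ and all pairs $(ww^{-1},1_{s(w)})$. The other structural rules of [1] are instances of these pairs or literal equalities of words. The quotient $G=W/{\simeq}$ is a groupoid with object set $X$, and $[w]$ denotes the class of $w$.

**Topologies.** The set of *coherent representatives* is
$$T=\{(w,\gamma)\in W\times X^I:\gamma\text{ is homotopic to }|w|\text{ with fixed endpoints}\}.$$
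Define $q:T\to G$ by $q(w,\gamma)=[w]$. There are two topologies on $T$.

- The *trace-sensitive* topology is the subspace topology from $W\times X^I$.
- The *observable* topology is the initial topology for $(w,\gamma)\mapsto(s(w),t(w),\ell(w),|w|,\gamma)$, with length discrete.

For $k\ge1$ and any subset $S\subseteq G^k$, let $S^{\rm tr}$ and $S^{\rm obs}$ denote $S$ with the corresponding quotient topology from the subspace $(q^k)^{-1}(S)\subseteq T^k$. The three kinds of quotient in [1] are the cases

- $S=G$, the global arrow space;
- $S=G(x,y)$, a fixed-endpoint quotient;
- $S=G^{(2)}=\{(g,h):t(g)=s(h)\}$, the final composable-pair space.

*Product-quotient compatibility* means that this topology on $G^{(2)}$ equals the *ordinary* one, inherited from the square of the global arrow space.

Primes refer to a second presentation over the same $X$. An endpoint-preserving map $M:E\to W'$ extends to words by preserving empty words, concatenation and reversal. Its values may have any length, including zero.

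**Theorem A (presentation invariance).** *Let $M:E\to W'$ and $N:E'\to W$ be continuous and endpoint-preserving. Suppose that each sends the two sides of every named rule to scoped-equal words, and that*
$$NM(e)\simeq e\quad(e\in E),\qquad MN(e')\simeq' e'\quad(e'\in E').$$
*Then $M$ and $N$ induce mutually inverse homeomorphisms of the trace-sensitive global, fixed-endpoint and final composable-pair spaces. The pair maps commute with both projections. One trace-sensitive presentation has product-quotient compatibility if and only if the other does. For discrete alphabets the continuity hypotheses are automatic.*

**Theorem B (parity).** *Let $X$ be a point and let $E$ be nonempty.*

1. *If every named rule preserves length parity, then $[w]\mapsto\ell(w)\bmod2$ is a surjective homomorphism $G\to\mathbb Z/2$, and $G^{\rm obs}$ has the topology pulled back from the discrete group $\mathbb Z/2$.*
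2. *Otherwise $G^{\rm obs}$ is indiscrete.*

*In both cases $q^k:T_{\rm obs}^k\to(G^{\rm obs})^k$ is a quotient map for every $k\ge1$, product-quotient compatibility holds, and $G^{\rm obs}$ is a topological group. If $E$ is discrete, then $G^{\rm tr}$ is discrete.*

## 3. Proof of Theorem A

For a net $(g_\lambda)$ in $G$, write $g_\lambda\rightsquigarrow g$ if there are words $w_\lambda\to w$ in $W$ with $[w]=g$ and, for all large $\lambda$, $[w_\lambda]=g_\lambda$. By the definition of the topology on $W$, this says that for all large $\lambda$ either
$$g_\lambda=1_{x_\lambda},\qquad g=1_x,\qquad\text{where }x_\lambda\to x,\tag{1}$$
or, for a fixed $n\ge1$,
$$g_\lambda=[a_{1,\lambda}]\cdots[a_{n,\lambda}],\qquad g=[a_1]\cdots[a_n],\qquad\text{where each }a_{i,\lambda}\to a_i.\tag{2}$$
On $G^k$ we read $\rightsquigarrow$ coordinatewise.

**Lemma 1.** *If $g_\lambda\rightsquigarrow g$, then $g_\lambda^{-1}\rightsquigarrow g^{-1}$. If also $h_\lambda\rightsquigarrow h$, and $g_\lambda h_\lambda$ and $gh$ are defined, then $g_\lambda h_\lambda\rightsquigarrow gh$.*

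*Proof.* Inversion preserves each of the forms (1) and (2). A factor of the form (1) can be omitted from a product. Two expressions of the form (2), written side by side, make another. ∎

**Lemma 2.** *A subset $C$ of $S^{\rm tr}$ is closed if and only if it contains every point of $S$ that is a $\rightsquigarrow$-limit of a net in $C$. Hence a map between two such spaces that preserves $\rightsquigarrow$ is continuous.*

*Proof.* By definition, $C$ is closed when $(q^k)^{-1}(C)$ is closed under limits of nets in $(q^k)^{-1}(S)$. Convergence in $T^k$ is coordinatewise, and convergent nets in $T$ project to convergent nets in $W$. So it suffices to lift each convergent net in $W$, together with its limit, to $T$.

The map $w\mapsto(w,|w|)$ does this, because it is continuous. Indeed, for nonempty $K$, the condition $|w|\in\langle K,U\rangle$ defines the open set $U$ in $W_0$. On $W_n$ it is the open condition
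$$\rho(a_i)\in\langle\theta_i^{-1}(K),U\rangle\qquad(i=1,\dots,n).\tag{3}$$

For the last assertion, the criterion shows that preimages of closed sets are closed. ∎

**Proposition 3 (letter test).** *Let $\varphi:G\to G'$ be a functor that is the identity on objects. Suppose that*
$$a_\lambda\to a\text{ in }A\quad\Longrightarrow\quad\varphi[a_\lambda]\rightsquigarrow\varphi[a].$$
*Then $\varphi^k:S^{\rm tr}\to S'^{\,\rm tr}$ is continuous whenever $S\subseteq G^k$ and $\varphi^k(S)\subseteq S'\subseteq G'^k$.*

*Proof.* The functor preserves expressions of the form (1). It sends an expression of the form (2) to a product of $n$ nets, each $\rightsquigarrow$-convergent by hypothesis. So it preserves $\rightsquigarrow$ by Lemma 1, and Lemma 2 applies. ∎

*Proof of Theorem A.* The relation $Mu\simeq'Mv$ is a congruence on $W$. It contains $R$ by hypothesis, and it contains the cancellation pairs because $M(ww^{-1})=(Mw)(Mw)^{-1}$. So $\varphi[w]=[Mw]$ defines a functor $G\to G'$. Likewise $N$ defines a functor $\psi:G'\to G$. Both composites fix all objects and generators, so $\psi=\varphi^{-1}$.

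If $e_\lambda\to e$ in $E$, then $Me_\lambda\to Me$ in $W'$, so $\varphi[e_\lambda]\rightsquigarrow\varphi[e]$ by definition. Taking inverses gives the same on $E^{-1}$. Thus $\varphi$ passes the letter test, and by symmetry so does $\psi$. Therefore
$$\varphi^k:S^{\rm tr}\longrightarrow(\varphi^kS)^{\rm tr}$$
is a homeomorphism for every $S\subseteq G^k$. Take $S=G$, $G(x,y)$ and $G^{(2)}$.

The pair map is $\varphi\times\varphi$, so it commutes with the projections. It is a homeomorphism for both the final and the ordinary topologies, so these agree on $G^{(2)}$ exactly when they agree on $G'^{(2)}$. Finally, every map out of a discrete alphabet is continuous. ∎

## 4. Proof of Theorem B

This proof is independent of Section 3.

Over a point, $T=W$ and length is the only nonconstant observable. So a set of $k$-tuples of words is open in $T_{\rm obs}^k$ exactly when it is stable under *exchanges*: replacing one letter of one word by any other letter of $A$.

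Let $\equiv$ be the equivalence relation on $W$ generated by $\simeq$ and exchanges. Both kinds of move are preserved by reversal and by concatenation with a fixed word, so $\equiv$ is a congruence. The group $\overline G=W/{\equiv}$ is therefore $G$ with all letters identified to a single element $z$. Since both $e$ and $e^{-1}$ become $z$,
$$\overline G=\big\langle\, z\ \big|\ z^2=1,\ \ z^{\ell(u)}=z^{\ell(v)}\text{ for }(u,v)\in R\,\big\rangle .$$
This group is $\mathbb Z/2$ if every rule preserves parity, and is trivial otherwise. The projection $\pi:G\to\overline G$ is $\pi[w]=z^{\ell(w)}$.

For $V\subseteq G^k$, the set $(q^k)^{-1}(V)$ is always stable under $\simeq$ in each coordinate. It is therefore open exactly when it is stable under $\equiv$ in each coordinate. That is,
$$(q^k)^{-1}(V)\text{ is open}\iff V\text{ is a union of fibres of }\pi^k.\tag{4}$$

For $k=1$, this says that $G^{\rm obs}$ has the topology pulled back from the discrete group $\overline G$, which proves both cases of the classification. A group topology pulled back along a homomorphism is a group topology, so $G^{\rm obs}$ is a topological group.

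For general $k$, the right side of (4) describes the open sets of the product $(G^{\rm obs})^k$. So $q^k$ is a quotient map, and $k=2$ gives compatibility.

If $E$ is discrete, then $T_{\rm tr}=W$ is discrete, and so is its quotient. ∎

## 5. What else the arguments prove

Nothing in this section is needed for Theorems A and B.

### 5.1 The letter test does not require continuous substitutions

Let $X$ be a point, $E=\mathbb R/\mathbb Z$ and $E'=\mathbb R$. In each presentation, name all pairs of words whose signed sums agree in $\mathbb R/\mathbb Z$. Signed sum identifies both $G$ and $G'$ with $\mathbb R/\mathbb Z$, and so gives an isomorphism $\varphi:G\to G'$.

A convergent net in $\mathbb R/\mathbb Z$ has convergent real lifts, so $\varphi$ passes the letter test. Its inverse passes because $\mathbb R\to\mathbb R/\mathbb Z$ is continuous. By Proposition 3, $\varphi$ induces all the homeomorphisms of Theorem A.

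However, no continuous $M:E\to W'$ induces $\varphi$. Composing such a map with the continuous signed sum $W'\to\mathbb R$ would give a continuous section of $\mathbb R\to\mathbb R/\mathbb Z$, and there is none. So this homeomorphism cannot be obtained by descending a continuous map of representatives.

### 5.2 The observable topology is also a word topology

Let $A^\circ$ be the set $A$ with the topology pulled back along $\rho:A\to X^I$. Let $W^\circ$ be the word space built from $A^\circ$, again with $W^\circ_0=X$.

**Proposition 4.** *The observable topology on $T$ is the subspace topology from $W^\circ\times X^I$. Consequently, Lemmas 1 and 2 and Proposition 3 hold for the spaces $S^{\rm obs}$, when convergence of letters and words in each presentation is taken in $A^\circ$ and $W^\circ$.*

*Proof.* Endpoints and length are continuous on $W^\circ$, and so is realization, by (3). Hence every observable is continuous for the subspace topology.

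Conversely, give $T$ the observable topology. The coordinate $\gamma$ is continuous, and each length stratum is open. On the stratum of length zero, the word coordinate is the source. On the stratum of length $n\ge1$,
$$\rho(a_i)\in\langle K,U\rangle\iff|w|\in\langle\theta_i(K),U\rangle,$$
so each letter is a continuous map into $A^\circ$. The two topologies therefore agree.

The proofs of Lemmas 1 and 2 and Proposition 3 use only two properties of the topology on letters: continuity of $\rho$ and of inversion. Both hold for $A^\circ$, the second because path reversal is continuous. ∎

Thus an isomorphism over $X$ preserves all the observable spaces whenever it and its inverse pass the observable letter test.

Lemma 1 says that multiplication and inversion preserve $\rightsquigarrow$. By Lemma 2, for either topology, multiplication is continuous on the final composable-pair space and inversion is continuous on the arrow space. This recovers those assertions of [1, Theorem 3.1] without weighted concatenation of paths.

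### 5.3 Classification beyond a point

For any presentation, let $\overline G$ be obtained by adding the rules $a\simeq b$ for all letters with $\rho(a)=\rho(b)$. Let $\pi:G\to\overline G$ be the projection.

**Proposition 5.** *If $\rho(A)$ is a discrete subspace of $X^I$, then each $G(x,y)^{\rm obs}$ has the topology pulled back along $\pi$ from the discrete set $\overline G(x,y)$.*

*Proof.* We use the observable form of Lemma 2. By hypothesis, $a_\lambda\to a$ in $A^\circ$ exactly when $\rho(a_\lambda)=\rho(a)$ eventually. So if $g_\lambda\rightsquigarrow g$ within $G(x,y)$, then $\pi g_\lambda=\pi g$ eventually. In case (1) this holds because the endpoints are fixed. Every union of fibres of $\pi$ is therefore closed.

Conversely, suppose $w'$ arises from $w$ by exchanging a letter for one with the same path. Then the constant net $[w]$ has $[w']$ as a $\rightsquigarrow$-limit, so closed sets are stable under these exchanges. As in Section 4, these exchanges and $\simeq$ generate the congruence defining $\overline G$. Every closed set is therefore a union of fibres. ∎

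Over a point the hypothesis is automatic, and $\overline G$ is the group computed in Section 4.
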